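\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\diff}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\ddd}[1]{\langle\!\langle #1\rangle\!\rangle_0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[KdV leading terms]{KdV leading terms of Dubrovin-Zhang free energy functions from the loop equation}
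\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shadrin and Wang that the leading part of the genus $g$ free energy function of a semisimple Frobenius manifold is a sum of rescaled Witten-Kontsevich free energy functions. The proof counts weights in the loop equation that defines these functions, and makes no use of Givental theory. We also derive the universal identities of Shadrin and Wang without tautological relations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the Witten-Kontsevich theorem \cite{Wit,Kon}, the intersection numbers of $\psi$-classes are governed by the Korteweg-de Vries (KdV) hierarchy or, equivalently, by the Virasoro constraints. Dubrovin and Zhang \cite{DZ} turned the second description into a definition that works for every calibrated semisimple Frobenius manifold. They rewrote the Virasoro constraints as one equation on the jet space, the loop equation, whose solution is the sequence of free energy functions $F_1,F_2,\dots$. These functions are complicated already in genus two. Shadrin and Wang \cite{SW} found that their leading part is nevertheless simple in all genera. The purpose of this paper is to read off their result directly from the loop equation.

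Let $M$ be a calibrated semisimple Frobenius manifold of dimension $N$, with flat coordinates $v^\al$, unit $\p/\p v^1$, canonical coordinates $u^i$ and metric $\eta=\sum_i f_i(u)(du^i)^2$. Repeated upper and lower Greek indices are summed, and $\eta$ is used to move them. For $g\geq1$ the function $F_g$ depends on the jet variables $v^{\al,k}=\p_x^kv^\al$, or equivalently on $u^{i,k}=\p_x^ku^i$. It becomes a function $\cF_g$ of the times $t^{\al,p}$ after the substitution
\[
v^\al=\eta^{\al\be}\frac{\p^2\cF_0}{\p t^{\be,0}\p t^{1,0}},\qquad \p_x=\diff{}{t^{1,0}},
\]
where $\cF_0$ is the genus zero free energy. For the Gromov-Witten theory of the point the free energy functions are
\[
F_1^{KdV}=\frac1{24}\log u^{(1)},\qquad
F_g^{KdV}\in\mathbb Q\big[(u^{(1)})^{\pm1},u^{(2)},\dots,u^{(3g-2)}\big],\quad g\geq2.
\]
The main theorem of \cite{SW} is the following.

\begin{theorem}[{\cite[Theorem 1.1]{SW}}]\label{thm:main}
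For every $g\geq1$, the function $H_g$ defined by
\begin{equation}\label{eq:dec}
F_g=\sum_{i=1}^N f_i(u)^{1-g}\,F_g^{KdV}(u^{i,1},\dots,u^{i,3g-2})+H_g
\end{equation}
satisfies
\begin{equation}\label{eq:H}
\frac{\p^nH_g}{\p u^{i_1,k_1}\cdots\p u^{i_n,k_n}}=0\qquad\text{whenever } n\geq1 \text{ and } k_1+\dots+k_n\geq3g-3+n.
\end{equation}
\end{theorem}

The proof in \cite{SW} has three stages. The Dubrovin-Zhang tau-function is identified with Givental's formula \cite{Giv01}, either by an unpublished theorem of Dubrovin and Zhang or by Teleman's classification \cite{Tel} and a comparison of Virasoro constraints. The shape of \eqref{eq:dec} is then shown to be preserved by the upper and lower triangular Givental groups. Finally, the coefficients $f_i^{1-g}$ are found from the poles of highest order in the loop equation. A variant based on the graph expansion of Givental's formula is also indicated there; it starts from the same identification.

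We show that the first two stages can be dropped. Give $u^{j,k}$ weight $k-1$ for $k\geq1$, and give the local parameter $u^i-\la$ of the loop equation weight $-1$. The top weight part of the loop equation of $M$ at $\la=u^i$ is then the loop equation of the point, with its right-hand side divided by $f_i$, and the theorem follows by induction on $g$. Besides the Dubrovin-Zhang construction of $F_g$, we use only the Witten-Kontsevich theorem, which identifies the solution for $N=1$.

Theorem~\ref{thm:main} is applied in \cite{SW} to certain differential operators $O_{\{\al_1,k_1;\dots;\al_n,k_n\}}$ in the times, whose definition we recall in Sect.\,\ref{sec:ops}. Write $\ddd{\tau_{\al_1,p_1}\cdots\tau_{\al_n,p_n}}$ for $\p^n\cF_0/\p t^{\al_1,p_1}\cdots\p t^{\al_n,p_n}$, and introduce the matrices
\[
(C_\al)^\ga_\be=\ddd{\tau_{\al,0}\tau_{\be,0}\tau^\ga_0},\qquad \mathsf M=\eta^{\al\be}C_\al C_\be .
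\]

\begin{theorem}[{\cite[Theorem 1.2]{SW}}]\label{thm:id}
Suppose that $g=n=k_1=1$, or that $g\geq2$, $n\geq1$, all $k_j\geq2$ and $k_1+\dots+k_n=3g-3+n$. Then
\begin{equation}\label{eq:id}
O_{\{\al_1,k_1;\dots;\al_n,k_n\}}(\cF_g)=B^g_{k_1,\dots,k_n}\operatorname{tr}\big(\mathsf M^{g-1}C_{\al_n}\cdots C_{\al_1}\big),
\end{equation}
where the rational number $B^g_{k_1,\dots,k_n}$ is determined by
\begin{equation}\label{eq:B}
\frac{\p^nF_g^{KdV}}{\p u^{(k_1)}\cdots\p u^{(k_n)}}=B^g_{k_1,\dots,k_n}\,(u^{(1)})^{1-g-n}.
\end{equation}
\end{theorem}

We prove this application as well. It needs a vanishing property of the operators, which \cite{SW} deduces from the genus zero tautological relations of Buryak and Shadrin \cite{BS}. We obtain that property from a first order partial differential equation.

Several of our ingredients are known. The weight of the jet variables is the grading $\overline{\deg}$ of \cite{DLYZ}. The bound $\overline{\deg}\,F_g\leq3g-3$, which we recover, goes back to \cite{EX,DZ,Get}. Lemma~\ref{lem:ker} is the argument by which Dubrovin and Zhang prove uniqueness for the loop equation, and Lemma~\ref{lem:per} is the standard local description of periods \cite{Du99}. The comparison of periods near $\la=u^i$ with those of the point is also central to \cite{Giv03}. The closest precedent for our argument is the third stage of the proof in \cite{SW}. The difference is that we keep all terms of top weight, and not only the pole of highest order.

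\subsection*{Organization of the paper}
Sect.\,\ref{sec:main} contains the complete proof of Theorem~\ref{thm:main}. In Sect.\,\ref{sec:id} we deduce Theorem~\ref{thm:id}. Sect.\,\ref{sec:concl} comments on the scope of the two arguments.

\section{Leading terms of free energy functions}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. We recall the loop equation, compute its top weight part, and compare it with the loop equation of the point.

\subsection{The loop equation}
The definitions and the existence results recalled here are those of \cite[Sect.\,3.10]{DZ}; see also the summaries in \cite[Sect.\,2]{DLYZ} and \cite[Sect.\,2]{LWZ}.

Put $e_\al=\p/\p v^\al$ and $\pi_i=\p/\p u^i$. The $\pi_i$ are the idempotents of the product $\cdot$ on $TM$, the unit is $e_1=\sum_i\pi_i$, and the Euler field is $E=\sum_iu^i\pi_i$. The operator $\mu=1-\frac d2-\nabla E$, where $d$ is the charge, is skew-symmetric with respect to $\eta$. Vectors are always differentiated componentwise in the flat basis $e_\al$.

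By continuity, it suffices to prove \eqref{eq:H} over a small polydisc on which $u^1,\dots,u^N$ are pairwise distinct. Let $\cR$ be the ring of holomorphic functions on it, and let
\[
\cA=\cR\big[\log u^{j,1},\,(u^{j,1})^{\pm1},\,u^{j,2},\,u^{j,3},\dots\ ;\ 1\leq j\leq N\big].
\]

The gradients $\xi_\al=\nabla p_\al(v;\la)$ of the periods of $M$ form a basis of solutions of the Gauss-Manin system
\begin{equation}\label{eq:GM}
(E-\la)\cdot\p_\la\xi=\big(\mu+\tfrac12\big)\xi,\qquad \diff{\xi}{v^\ga}=-e_\ga\cdot\p_\la\xi .
\end{equation}
Their constant Gram matrix $G^{\al\be}$ is characterized by
\begin{equation}\label{eq:Gram}
G^{\al\be}\,\xi_\al\otimes\xi_\be=\sum_j\frac{\pi_j\otimes\pi_j}{f_j\,(u^j-\la)}.
\end{equation}
Define vector fields $\cD$ and $X_\al$ on the jet space, depending on the parameter $\la$, by
\begin{equation}\label{eq:DX}
\begin{aligned}
\cD v^{\ga,r}&=\p_x^r\Big(\frac1{E-\la}\Big)^\ga+\sum_{k=1}^r\binom rk\,\p_x^{k-1}\big(\eta(e_1,\xi_\al)\big)\,G^{\al\be}\,\p_x^{r-k+1}\xi_\be^\ga,\\
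X_\al v^{\ga,r}&=\p_x^{r+1}\xi_\al^\ga,\qquad r\geq0.
\end{aligned}
\end{equation}

The free energy functions belong to $\cA$. In genus one (see also \cite{DZ98}),
\begin{equation}\label{eq:F1}
F_1=\frac1{24}\sum_j\log u^{j,1}+H_1,\qquad H_1\in\cR.
\end{equation}
For $g\geq2$, the function $F_g$ is the solution, unique up to a constant, of the \emph{loop equation}
\begin{equation}\label{eq:loop}
\cD F_g=\frac12G^{\al\be}\Big(X_\al X_\be F_{g-1}+\sum_{m=1}^{g-1}(X_\al F_m)(X_\be F_{g-m})\Big),
\end{equation}
which holds identically in $\la$. The cited papers write the operator $X_\al X_\be$ out as
\[
\sum_{k,l\geq0}(\p_x^{k+1}\xi_\al^\ga)(\p_x^{l+1}\xi_\be^\rho)\frac{\p^2}{\p v^{\ga,k}\p v^{\rho,l}}
+\sum_{k\geq0}\p_x^{k+1}\big(\p_\la\xi_\al\cdot\p_\la\xi_\be\cdot v_x\big)^\ga\diff{}{v^{\ga,k}}.
\]
The two forms agree because $X_\al$ commutes with $\p_x$, and \eqref{eq:GM} gives $X_\al v=-v_x\cdot\p_\la\xi_\al$ and hence $X_\al\xi_\be=\p_\la\xi_\al\cdot\p_\la\xi_\be\cdot v_x$.

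For the one-dimensional Frobenius manifold with potential $v^3/6$ we have $\xi_1=(v-\la)^{-1/2}$ and $G^{11}=1$. In this case the Witten-Kontsevich theorem says that the functions $F_g^{KdV}$ solve \eqref{eq:loop}; see \cite{DZ} or \cite[Sect.\,2]{Du13}.

\subsection{Weights and the KdV operators}
Fix an index $i$ and use $z=u^i-\la$ as a variable in place of $\la$. Let $\cB$ be the ring obtained from $\cA$ by enlarging the coefficient ring $\cR$ to $\cR((z^{1/2}))$. Define the \emph{weight} by
\[
\operatorname{wt}z=-1,\qquad \operatorname{wt}u^{j,k}=k-1\quad(k\geq1),\qquad \operatorname{wt}\cR=\operatorname{wt}\log u^{j,1}=0 .
\]
We write $\cB_{<w}$ for the set of elements all of whose terms have weight less than $w$, and similarly $\cA_{<w}$. Since $\p_xz=u^{i,1}$, the derivation $\p_x$ raises the weights of $z$ and of $u^{j,k}$, $k\geq1$, by one. Hence
\[
K_r=\p_x^r(z^{-1})+\sum_{k=1}^r\binom rk\p_x^{k-1}(z^{-1/2})\,\p_x^{r-k+1}(z^{-1/2}),\qquad L_r=\p_x^{r+1}(z^{-1/2})
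\]
are homogeneous of weights $r+1$ and $r+\frac32$. Therefore the $\cR$-linear derivations
\[
D_i=K_0\diff{}{z}+\sum_{r\geq1}K_r\diff{}{u^{i,r}},\qquad Y_i=L_0\diff{}{z}+\sum_{r\geq1}L_r\diff{}{u^{i,r}}
\]
of $\cB$ are homogeneous of weights $2$ and $\frac52$. They are the operators \eqref{eq:DX} of the point, with $v-\la$ renamed $z$ and $v^{(r)}$ renamed $u^{i,r}$. So the functions $W_{g,i}=F_g^{KdV}(u^{i,1},\dots,u^{i,3g-2})$ satisfy
\begin{equation}\label{eq:KdV}
D_iW_{g,i}=\frac12\Big(Y_i^2W_{g-1,i}+\sum_{m=1}^{g-1}(Y_iW_{m,i})(Y_iW_{g-m,i})\Big),\qquad g\geq2 .
\end{equation}

\begin{lemma}\label{lem:ker}
If $P\in\cA$ and $D_iP=0$, then $P$ does not depend on any $u^{i,r}$ with $r\geq1$.
\end{lemma}
\begin{proof}
$K_r$ is a polynomial in $z^{-1}$ of degree exactly $r+1$, because each of its summands contributes a positive multiple of $(-u^{i,1})^r$ to the coefficient of $z^{-r-1}$. If $r\geq1$ were maximal with $\p P/\p u^{i,r}\neq0$, then $D_iP$ would have a pole of order $r+1$.
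\end{proof}

The following consequence is classical \cite{EYY}.

\begin{corollary}\label{cor:hom}
$W_{g,i}$ is homogeneous of weight $3g-3$, and \eqref{eq:B} holds with $B^g_{k_1,\dots,k_n}\in\mathbb Q$.
\end{corollary}
\begin{proof}
This is clear for $g=1$. Consider also the degree given by $\deg u^{i,k}=k$ and $\deg z=0$, for which $D_i$ and $Y_i$ have degrees $0$ and $1$. For $g\geq2$ we show by induction that $W_{g,i}$ has weight $3g-3$ and degree $2g-2$, which gives both claims. The right-hand side of \eqref{eq:KdV} has weight $3g-1$ and degree $2g-2$. By Lemma~\ref{lem:ker}, $W_{g,i}$ has the required weight and degree up to an additive constant. This constant is the value of $F_g^{KdV}$ at $u^{(k)}=\delta_{k,1}$, that is, at $t=0$, and so it is zero.
\end{proof}

\subsection{The top weight part of the loop equation}

\begin{lemma}\label{lem:per}
Near $z=0$ the components of $\xi_\al$ expand in $\cR((z^{1/2}))$, and
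\[
\xi_\al=a_\al z^{-1/2}\pi_i+O(1),\qquad a_\al\in\cR,\qquad G^{\al\be}a_\al a_\be=f_i^{-1}.
\]
\end{lemma}
\begin{proof}
The first equation in \eqref{eq:GM} is a linear system in $z$ with a simple pole at $z=0$. Its residue is $-\Pi/2$, where $\Pi\xi=\pi_i\cdot(1+2\mu)\xi$. Skew-symmetry of $\mu$ gives $\pi_i\cdot\mu\pi_i=f_i^{-1}\eta(\pi_i,\mu\pi_i)\pi_i=0$, so $\Pi$ is a projector onto the line spanned by $\pi_i$. The exponents $-\frac12,0,\dots,0$ do not differ by nonzero integers. Hence there is a fundamental matrix
\[
(1+O(z))\,z^{-\Pi/2}=(1+O(z))\,(z^{-1/2}\Pi+1-\Pi)
\]
whose first factor is holomorphic in $u$ and $z$. This gives the expansion. The last identity is the coefficient of $z^{-1}$ in \eqref{eq:Gram}.
\end{proof}

Thus $\cD$ and $X_\al$ are derivations of $\cB$, with $\cD z=\cD u^i$ and $X_\al z=X_\al u^i$, and \eqref{eq:loop} is an identity in $\cB$.

\begin{proposition}\label{prop:top}
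Let $P\in\bar P+\cB_{<w}$, where $\bar P\in\cB$ is homogeneous of weight $w$. Then
\[
\cD P\in D_i\bar P+\cB_{<w+2},\qquad X_\al P\in a_\al Y_i\bar P+\cB_{<w+5/2}.
\]
\end{proposition}
\begin{proof}
Up to terms of weight at most zero,
\[
(E-\la)^{-1}=z^{-1}\pi_i,\qquad \xi_\al=a_\al z^{-1/2}\pi_i,\qquad \eta(e_1,\xi_\al)=f_ia_\al z^{-1/2}.
\]
The derivation $\p_x$ does not raise the weight of an element of $\cR$, so in the terms of top weight in \eqref{eq:DX} the factors from $\cR$ are not differentiated. As $f_iG^{\al\be}a_\al a_\be=1$, we get
\begin{equation}\label{eq:flat}
\cD v^{\ga,r}\in K_r\,\pi_i^\ga+\cB_{<r+1},\qquad X_\al v^{\ga,r}\in a_\al L_r\,\pi_i^\ga+\cB_{<r+3/2},\qquad r\geq0.
\end{equation}
By the case $r=0$, the elements of $\cD\cR$ and $X_\al\cR$ have weights at most $1$ and $\frac32$ respectively.

We claim that in canonical coordinates
\begin{equation}\label{eq:can}
\cD u^{j,r}\in\delta_{ij}K_r+\cB_{<r+1},\qquad X_\al u^{j,r}\in\delta_{ij}a_\al L_r+\cB_{<r+3/2},\qquad r\geq0 .
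\end{equation}
For $r=0$ this is the chain rule, since $\pi_i^\ga\,\p u^j/\p v^\ga=\delta_{ij}$. For $r\geq1$, the variable $u^{j,r}$ is the sum of $(\p u^j/\p v^\ga)v^{\ga,r}$ and of terms $c\,v^{\ga_1,r_1}\cdots v^{\ga_m,r_m}$ with $c\in\cR$, $m\geq2$, $r_l\geq1$ and $\sum r_l=r$. Each $v^{\ga,s}$ with $s\geq1$ has weight at most $s-1$. By \eqref{eq:flat} and the Leibniz rule, $\cD$ sends a term with $m\geq2$ to weight at most $r-m+2\leq r$. Also $\cD(\p u^j/\p v^\ga)\,v^{\ga,r}$ has weight at most $r$. What remains is $(\p u^j/\p v^\ga)\cD v^{\ga,r}$, which gives the first formula in \eqref{eq:can}. The second is proved in the same way, with all bounds increased by $\frac12$.

Hence the derivations $\cD-D_i$ and $X_\al-a_\al Y_i$ raise the weight by less than $2$ and $\frac52$ respectively on $\cR$, on $z$, and on every $u^{j,r}$ with $r\geq1$. By the Leibniz rule they do so on all of $\cB$, and the proposition follows.
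\end{proof}

\subsection{Proof of the decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $g=1$ the theorem is \eqref{eq:F1}. For $g\geq2$ we prove by induction that $H_g\in\cA_{<3g-3}$. This implies \eqref{eq:H}, because $\p/\p u^{j,k}$ lowers the weight by at least $k-1$ and $\cA$ has no terms of negative weight.

Fix $i$. Proposition~\ref{prop:top} and Corollary~\ref{cor:hom} give
\[
X_\al F_m\in a_\al f_i^{1-m}\,Y_iW_{m,i}+\cB_{<3m-1/2},\qquad 1\leq m<g;
\]
here we use $Y_iH_1=0$ for $m=1$ and the induction hypothesis for $m\geq2$. Substitute this into \eqref{eq:loop}, and apply Proposition~\ref{prop:top} once more to compute $X_\al X_\be F_{g-1}$. In weight $3g-1$ we obtain the right-hand side of \eqref{eq:KdV} multiplied by $G^{\al\be}a_\al a_\be f_i^{2-g}=f_i^{1-g}$. Thus
\[
\cD F_g\in f_i^{1-g}D_iW_{g,i}+\cB_{<3g-1}.
\]
By Proposition~\ref{prop:top}, the same holds with $\sum_jf_j^{1-g}W_{g,j}$ in place of $F_g$. Subtracting, we find $\cD H_g\in\cB_{<3g-1}$.

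Suppose that $H_g$ has a nonzero top weight component $\bar H$ of weight $w\geq3g-3$. By Proposition~\ref{prop:top}, $D_i\bar H$ is the component of $\cD H_g$ of weight $w+2\geq3g-1$, so $D_i\bar H=0$. This is true for every $i$, so $\bar H\in\cR$ by Lemma~\ref{lem:ker}. That contradicts $w>0$.
\end{proof}

\section{Universal identities from a shift of times}\label{sec:id}

In this section we deduce Theorem~\ref{thm:id}. We express the operators of \cite{SW} through a single nilpotent shift of the times, and then find how this shift changes the jet variables.

\subsection{The operators}\label{sec:ops}
We use the following standard description of the genus zero theory \cite{Du96,DZ}; see also \cite[Sect.\,2]{DLYZ}. The calibration is a matrix series $\Theta(v;\zeta)=\sum_{p\geq0}\Theta_p(v)\zeta^p$ with
\[
\Theta_0=1,\qquad \Theta_1e_1=v,\qquad \diff{\Theta_{p+1}}{v^\al}=e_\al\cdot\Theta_p .
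\]
Put $t_p=t^{\al,p}e_\al$. The topological solution $v=v(t)$ is the unique solution, as a formal series in $t_1,t_2,\dots$, of the first equation below, and it determines the two-point functions by the second:
\begin{equation}\label{eq:g0}
v=\sum_{p\geq0}\Theta_p(v)t_p,\qquad \ddd{\tau_0^\ga\tau_{\al,p}}=\Theta_{p+1}(v)^\ga_\al .
\end{equation}
In particular $\p v/\p t^{\al,0}=\p_x(\Theta_1e_\al)=v_x\cdot e_\al$, and $C_\al$ is the operator of multiplication by $v_x\cdot e_\al$.

The Eguchi-Xiong vector fields $O_{\al,q}$ \cite{EX} are defined recursively by
\begin{equation}\label{eq:EX}
\diff{}{t^{\be,p}}=\sum_{q=0}^p\Theta_{p-q}(v(t))^\al_\be\,O_{\al,q}.
\end{equation}
In a normally ordered product ${:}\,O_{\al_1,q_1}\cdots O_{\al_m,q_m}{:}$ the derivatives in $t$ do not act on the coefficients of the factors.

Consider rooted trees $T$ with legs $1,\dots,n$, and let $|T|$ be the number of edges. Edges and legs are both called \emph{lines}, and are directed away from the root. Let $\mathrm{out}(\nu)$ be the set of lines leaving a vertex $\nu$. A non-root vertex $\nu$ has one incoming edge $h_\nu$ and is required to have $|\mathrm{out}(\nu)|\geq2$. Each line $h$ carries an integer $q(h)\geq0$ and an index $\al(h)$. The index equals $\al_j$ on the leg $j$ and is summed over on the edges. Write $h'>h$ if $h'\neq h$ and the path from the root to $h'$ contains $h$, and put
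\[
d(h)=\sum_{\text{legs }j\geq h}(k_j+1)-\sum_{h'>h}(q(h')+1),\qquad
O_\nu={:}\prod_{h\in\mathrm{out}(\nu)}O_{\al(h),q(h)}\,{:}\,.
\]

\begin{definition}[\cite{SW}]
With the notation $(d)_m=d(d-1)\cdots(d-m+1)$,
\begin{equation}\label{eq:O}
O_{\{\al_1,k_1;\dots;\al_n,k_n\}}=\sum_{T,q}(-1)^{|T|}\,\frac{\prod_h(d(h))_{q(h)+1}}{\prod_j(k_j+1)!}\,
\prod_{\nu\neq\mathrm{root}}\Big(O_\nu\ddd{\tau_0^{\al(h_\nu)}}\Big)\,O_{\mathrm{root}},
\end{equation}
where the sum is restricted by the conditions
\[
\text{(a)}\quad \sum_hq(h)+|T|=\sum_jk_j,\qquad
\text{(b)}\ \sum_{h\in\mathrm{out}(\nu)}q(h)\leq|\mathrm{out}(\nu)|-2\quad\text{for }\nu\neq\mathrm{root}.
\]
\end{definition}

\subsection{The shift of times}\label{sec:shift}
Fix $t$ and write $v=v(t)$. For a sequence $b=(b_0,b_1,\dots)$ of vectors of formal variables, put
\[
t[b]=t+\sum_{q\geq0}b_q^\al\,O_{\al,q}|_t .
\]
Up to a translation, the $b_q$ are the ancestor variables of \cite{Giv01}; compare also \cite{Get}. For any function $P$ of the times, the derivatives of $P(t[b])$ at $b=0$ are the normally ordered products of the $O_{\al,q}$ applied to $P$. We use the notation
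\[
V(b)=v(t[b]),\qquad \varphi(c)=v(t_0+c,t_1,t_2,\dots),\qquad \sum_{q\geq0}S_q(V)\zeta^q=\Theta(V;\zeta)\Theta(v;\zeta)^{-1}.
\]
Let $Q(b)$ be the part of $\ddd{\tau_0^\ga}(t[b])\,e_\ga$ of order at least two in $b$.

\begin{lemma}\label{lem:g0}
We have
\begin{equation}\label{eq:VQ}
V=\varphi\Big(\sum_qS_q(V)b_q\Big),\qquad \diff{Q}{b_q^\al}=S_{q+1}(V)e_\al .
\end{equation}
Every monomial $b_{q_1}^{\be_1}\cdots b_{q_m}^{\be_m}$ occurring in $Q$ satisfies $q_1+\dots+q_m\leq m-2$.
\end{lemma}
\begin{proof}
Write $\Theta(v;\zeta)^{-1}=\sum_p\bar\Theta_p\zeta^p$. By \eqref{eq:EX}, $t[b]_p=t_p+\sum_{q\geq p}\bar\Theta_{q-p}b_q$. So the first equation of \eqref{eq:g0} at $t[b]$ reads $V=\sum_p\Theta_p(V)t_p+c$ with $c=\sum_qS_q(V)b_q$. This is the equation that determines $\varphi(c)$, hence $V=\varphi(c)$. By the second equation of \eqref{eq:g0}, the Jacobian matrix of $\ddd{\tau_0^\ga}(t[b])$ with respect to $b_q$ is
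\[
\sum_{p=0}^q\Theta_{p+1}(V)\bar\Theta_{q-p}=S_{q+1}(V)-\bar\Theta_{q+1}.
\]
Since $S_{q+1}(v)=0$, subtracting the value at $b=0$ gives the second formula in \eqref{eq:VQ}.

From $S_{q+1}(v)=0$ and $\p S_{q+1}/\p V^\al=e_\al\cdot S_q$ we see that $S_q(V)$ vanishes to order at least $q$ at $V=v$. Give $b_q$ degree $1-q$. Then all monomials of $V-v$ have degree at least $1$, by the first formula in \eqref{eq:VQ} and induction on the number of factors. Hence the monomials of $\p Q/\p b_q^\al$ have degree at least $q+1$, and those of $Q$ have degree at least $2$. This is the last claim.
\end{proof}

Take commuting variables $\ep_1,\dots,\ep_n$ with $\ep_j^2=0$. Define a vector-valued polynomial $\chi(y)$, with coefficients in the ideal $(\ep_1,\dots,\ep_n)$, by
\begin{equation}\label{eq:chi}
\chi=\chi_0-Q(\chi',\chi'',\chi''',\dots),\qquad \chi_0(y)=\sum_{j=1}^n\ep_j\frac{y^{k_j+1}}{(k_j+1)!}\,e_{\al_j}.
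\end{equation}
The ideal is nilpotent and $Q$ starts with quadratic terms, so iteration gives a unique solution in finitely many steps. Put $t^*=t[\chi'(0),\chi''(0),\dots]$.

\begin{lemma}\label{lem:shift}
For any function $P$ of the times, $O_{\{\al_1,k_1;\dots;\al_n,k_n\}}(P)$ is the coefficient of $\ep_1\cdots\ep_n$ in $P(t^*)$.
\end{lemma}
\begin{proof}
This is the classical expansion of the solution of a fixed point equation in trees (cf.\ \cite{Man}). Expand $P(t[\chi'(y),\chi''(y),\dots])$ by Taylor's formula and substitute \eqref{eq:chi} repeatedly. The coefficient of $\ep_1\cdots\ep_n$ becomes a sum over all pairs $(T,q)$, and each term is computed from the legs towards the root:
\begin{itemize}
\item the leg $j$ starts with $e_{\al_j}y^{k_j+1}/(k_j+1)!$;
\item along each line $h$ we apply $\p_y^{q(h)+1}$;
\item at a vertex $\nu$ we multiply the results from $\mathrm{out}(\nu)$, and contract with $-O_\nu\ddd{\tau_0^{\al(h_\nu)}}$ if $\nu$ is not the root and with $O_{\mathrm{root}}P$ if it is.
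\end{itemize}
The branches at a vertex carry disjoint nonempty sets of legs, so their orderings cancel the factorial in Taylor's formula.

The power of $y$ to which $\p_y^{q(h)+1}$ is applied is $y^{d(h)}$. Therefore $(T,q)$ contributes its summand in \eqref{eq:O}, applied to $P$ and multiplied by $y^{\sum k_j-\sum q(h)-|T|}$. Each contribution is a polynomial in $y$, so setting $y=0$ imposes (a). The terms that violate (b) vanish by Lemma~\ref{lem:g0}.
\end{proof}

\subsection{Action on the jet variables}\label{sec:jets}
For $I\subseteq\{1,\dots,n\}$ put $\ep_I=\prod_{j\in I}\ep_j$ and $k_I=\sum_{j\in I}k_j$, and write
\[
u^{i,r}(t^*)=u^{i,r}(t)+\sum_{I\neq\emptyset}c_I^{i,r}\ep_I,\qquad r\geq0 .
\]

\begin{proposition}\label{prop:jets}
We have $c_I^{i,r}=0$ for $r<k_I$, and $c^{i,k_j}_{\{j\}}=(u^{i,1})^{k_j+1}\,\p u^i/\p v^{\al_j}$.
\end{proposition}
\begin{proof}
Let $s$ be a formal variable, substitute $b=(se_1+\chi'(y),\chi''(y),\chi'''(y),\dots)$, and regard $V$ as a series in $s$ and $y$. Since $O_{1,0}=\p_x$, we have
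\begin{equation}\label{eq:taylor}
u^i(V(s,0))=\sum_{r\geq0}u^{i,r}(t^*)\frac{s^r}{r!}.
\end{equation}
Put $\Phi(s,y)=\chi(y)+Q(b)$. The second formula in \eqref{eq:VQ} gives
\[
\p_s\Phi=S_1(V)e_1=V-v,\qquad \p_y\Phi=\chi'+\sum_{q\geq0}S_{q+1}(V)b_{q+1}=\sum_{q\geq0}S_q(V)b_q-se_1 .
\]
So the first formula in \eqref{eq:VQ} and equation \eqref{eq:chi} become the Cauchy problem
\begin{equation}\label{eq:pde}
\p_s\Phi=\varphi(se_1+\p_y\Phi)-v,\qquad \Phi(0,y)=\chi_0(y).
\end{equation}

Give $s$ and $y$ degree $1$, and give $\ep_j$ degree $-k_j$. Then $\chi_0$ has degree $1$. Suppose that the terms of $\Phi$ of order at most $m$ in $s$ have degree at least $1$. Then the terms of order at most $m$ in $s$ on the right-hand side of the differential equation have degree at least $0$, and so the terms of $\Phi$ of order $m+1$ in $s$ have degree at least $1$. By induction, this holds for all terms of $\Phi$. Hence all terms of $V=v+\p_s\Phi$, and of $u^i(V)$, have degree at least $0$. By \eqref{eq:taylor}, this is the first claim.

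The differential of $\varphi$ at $0$ is multiplication by $v_x$. So the terms of $\Phi$ of the form $\ep_js^ly^{k_j+1-l}$ solve $\p_s\Phi=v_x\cdot\p_y\Phi$, and their sum is
\[
\ep_j\,\frac{(ye_1+sv_x)^{k_j+1}}{(k_j+1)!}\cdot e_{\al_j}.
\]
Thus the coefficient of $\ep_j$ in $V(s,0)$ starts with $v_x^{k_j+1}\cdot e_{\al_j}\,s^{k_j}/k_j!$. Applying $du^i$, which is multiplicative on $T_vM$, gives the second claim.
\end{proof}

\subsection{Proof of the identities}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
By Lemma~\ref{lem:shift} and Taylor's formula in the jet variables,
\[
O_{\{\al_1,k_1;\dots;\al_n,k_n\}}(\cF_g)=\sum_{\{I_1,\dots,I_m\}}\ \sum_{i_1,r_1,\dots,i_m,r_m}c_{I_1}^{i_1,r_1}\cdots c_{I_m}^{i_m,r_m}\,\frac{\p^mF_g}{\p u^{i_1,r_1}\cdots\p u^{i_m,r_m}},
\]
where the first sum is over the partitions of $\{1,\dots,n\}$ into nonempty blocks. By Proposition~\ref{prop:jets}, a nonzero term has $r_l\geq k_{I_l}$ for all $l$, so
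\[
r_1+\dots+r_m\geq3g-3+n\geq3g-3+m .
\]
Hence $H_g$ does not contribute, by \eqref{eq:H}. The remaining part of \eqref{eq:dec} has weight $3g-3$, so it contributes only if both inequalities are equalities. Then the blocks are the singletons $\{j\}$, with $r_j=k_j$. Now \eqref{eq:B} and Proposition~\ref{prop:jets} give
\[
O_{\{\al_1,k_1;\dots;\al_n,k_n\}}(\cF_g)=B^g_{k_1,\dots,k_n}\sum_{i=1}^Nf_i^{1-g}\,(u^{i,1})^{2g-2+n}\prod_{j=1}^n\diff{u^i}{v^{\al_j}}.
\]
In the basis $\pi_1,\dots,\pi_N$ the matrices $C_\al$ and $\mathsf M$ are diagonal, with entries $u^{i,1}\,\p u^i/\p v^\al$ and $(u^{i,1})^2/f_i$ respectively. So the last sum is the trace in \eqref{eq:id}.
\end{proof}

\section{Conclusion}\label{sec:concl}

The decomposition \eqref{eq:dec} is a local property of the loop equation at its poles $\la=u^i$. The KdV free energy appears because the only singular exponent of the Gauss-Manin system there is $-\frac12$. The factor $f_i^{1-g}$ comes from the residue of \eqref{eq:Gram}. All other data of the Frobenius manifold, including the rotation coefficients, enter only in lower weight.

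The argument of Sect.\,\ref{sec:main} needs the Euler field, as the loop equation does. It therefore does not address the extension to non-homogeneous cohomological field theories mentioned at the end of \cite{SW}. The computations of Sects.\,\ref{sec:shift} and \ref{sec:jets} use only the genus zero equations \eqref{eq:g0}, and in flat coordinates they require neither homogeneity nor semisimplicity.

\end{document}
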